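\documentclass[10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}_0^3}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
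\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Elastic interaction of rigid bodies in the $Q$-tensor model]{Long-time dynamics and the law of elastic interaction for rigid bodies in the general $Q$-tensor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns finitely many rigid bodies with surface anchoring in a three-dimensional Beris--Edwards flow with arbitrary tumbling parameter.
It is shown first that every weak solution, of any size, either tends to a contact or converges to a single equilibrium, the positions of the bodies included.
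The main result is a derivation of the law of motion of nematic colloids from the full system.
Bodies at mutual distance of order $1/\eps$, each close to a stable state, first rotate about the far-field director and then follow the gradient flow of an explicit multipole energy with respect to an anisotropic drag.
The translation takes place on the time scale $\eps^{-5}$ for dipoles and $\eps^{-7}$ for quadrupoles.
Stable states are shown to exist for every shape and a dense set of anchoring data, for small spheres with a Saturn ring, and for dipolar Janus spheres.
\end{abstract}

\maketitle

\section{Introduction}

A particle suspended in a nematic liquid crystal distorts the molecular alignment around it, and the distortion exerts long-range forces on other particles and on the container.
These forces drive the self-assembly of \emph{liquid crystal colloids}.
In physics they are described by the \emph{electrostatics analogy}, which goes back to Brochard and de~Gennes \cite{BdG} and was developed in \cite{RNRP,RT,LPCS}, see \cite{CL} for confined geometries.
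One replaces each particle by a point multipole, computes an interaction energy $W$ from the linearized theory, and balances the resulting force with a viscous drag,
\begin{equation}\label{eq:law intro}
    \cR_i \dot X_i = -\nabla_{X_i} W(X_1,\dots,X_N).
\end{equation}
Such a balance underlies the interpretation of experiments like \cite{PCW}.

In this work, we derive \eqref{eq:law intro} from the general Beris--Edwards model \cite{BE}.
For the velocity $u$, the pressure $\pi$ and the order parameter $Q$ with values in the space $\bS$ of symmetric traceless matrices, this model reads
\begin{equation}\label{eq:BE}
    \del_t u + u\cdot\nabla u = \mdiv\Sigma, \quad \mdiv u = 0, \qquad
    \del_t Q + u\cdot\nabla Q - S(\nabla u,Q) = H := \Delta Q - f'(Q).
\end{equation}
Here $f$ is the Landau--de Gennes potential.
With the symmetric and antisymmetric parts $\D$ and $\mathbb W$ of $\nabla u$, with $Q_+ = Q+\Id/3$, a viscosity $\mu>0$ and an arbitrary $\xi\in\R$, one has
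\begin{align*}
    S(\nabla u,Q) &= (\xi\D+\mathbb W)Q_+ + Q_+(\xi\D-\mathbb W) - 2\xi Q_+\tr(Q\nabla u),\\
    \Sigma &= 2\mu\D - \pi\Id - \nabla Q\odot\nabla Q + QH-HQ - \xi(Q_+H+HQ_+) + 2\xi Q_+\tr(QH).
\end{align*}
The bodies move according to Newton's laws.

The analysis of such interaction problems is recent.
Geng, Roy and Zarnescu \cite{GRZ} constructed weak solutions for $\xi=0$ and $Q=0$ on the boundary.
The simplified Ericksen--Leslie model was treated by Binz, Brandt, Hieber and Roy \cite{BBHR} in the strong setting and by Brandt and Nguyen \cite{BN} in the weak one.
Our starting point is the paper of Brandt, Hieber and Roy \cite{BHR}.
For all $\xi$ and Neumann conditions, they proved local strong well-posedness, as well as global well-posedness near the isotropic state $Q=0$, and they asked whether the center of the body converges as $t\to\infty$.
For their exponentially decaying solutions, this follows by integrating the velocity.
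The question becomes substantial for large data and in the nematic phase with anchoring, where elastic forces persist.
One then wants to know whether the bodies come to rest, along which paths they move, and where they end up.

The rigorous work on the electrostatics analogy known to us is static.
Alama, Bronsard and Lamy \cite{ABL} identified the Saturn ring around a small sphere.
For harmonic maps, Alama, Bronsard, Lamy and Venkatraman \cite{ABLV} expanded the far field of one particle and related its $1/r$-term to the torque.
Bronsard, Lamy, Stantejsky and Venkatraman \cite{BLSV} derived the corresponding Coulomb-like interaction of particles held fixed, and \cite{GTVZ} concerns the paranematic phase.
For particles that are free to rotate, the Coulomb-like term vanishes, and the dynamics is driven by the dipolar or quadrupolar terms behind it.

We prove three results.
Theorem~\ref{thm:A} provides weak solutions for all finite-energy data and shows that every weak solution which does not tend to a contact converges to a single equilibrium.
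Theorem~\ref{thm:B} is the main result.
It establishes \eqref{eq:law intro} for \emph{every} weak solution that starts near a superposition of well-separated stable one-body states, with an energy excess of the order of the interaction.
The bodies may have any shape, and their rotation is determined as well.
The drag is given by a minimum principle which contains the backflow and the parameter $\xi$.
For a single body with a nonzero multipole, the solution is global and converges, and its final position is asymptotically a critical point of $W$.
Theorem~\ref{thm:C} verifies the stability hypothesis.
Its first part needs no smallness of the particle or of the anchoring.

Let us give an overview of the proof of Theorem~\ref{thm:B}.
The time intervals are long, the solutions are only weak, and the linearization has no uniform spectral gap, because rotations of the director cost no bulk energy.
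We therefore do not use linearized evolution.
The energy inequality confines the solution to a neighborhood of the superposition whose radius is the square root of the interaction energy.
This error is as large as the field that mediates the interaction.
After rescaling, however, it is bounded in $H^1$, so it cannot alter a point singularity, and this identifies the far field.
Translation and rotation invariance express force and torque as fluxes through a region where only the far field matters.
Finally, the rescaled velocity converges weakly, in the frame of each body, to the solution of a linear exterior problem which defines the drag.

The use of a renormalized energy and of the stress tensor is borrowed from the theory of Ginzburg--Landau vortices \cite{BBH,JS}.
The convergence in Theorem~\ref{thm:A} rests on the \L{}ojasiewicz--Simon inequality \cite{Sim}, which was applied to $Q$-tensor flows without bodies in \cite{CRWX,CG}.
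The additional difficulty here is that the dissipation controls the force on a body only up to a time derivative.

The article is organized as follows.
Section~\ref{sec:model} introduces the interaction problem, and Section~\ref{sec:equilibria} the one-body equilibria, the drag and the interaction energy.
The main results are stated in Section~\ref{sec:main}.
Sections~\ref{sec:existence} and~\ref{sec:convergence} prove Theorem~\ref{thm:A}, Sections~\ref{sec:static} and~\ref{sec:law} prove Theorem~\ref{thm:B}, and Section~\ref{sec:profiles} proves Theorem~\ref{thm:C}.

\section{The fluid-rigid body interaction problem with anchoring}\label{sec:model}

We write $A:B=\tr(AB^\top)$, $[A,B]=AB-BA$, $A\bullet Q=AQA^\top$ and $\hat\omega y=\omega\times y$.
Moreover, $(\nabla u)_{jk}=\del_ku_j$, $(\nabla Q\odot\nabla Q)_{jk}=\del_jQ:\del_kQ$, and $\|\cdot\|_r$ is the spatial $L^r$-norm.
The potential is
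\[
    f(Q)=\tfrac a2|Q|^2-\tfrac b3\tr Q^3+\tfrac c4|Q|^4+f_0,\qquad a,b\in\R,\quad c>0,
\]
where $f_0$ is such that $\min f=0$.
Its derivatives are taken within $\bS$.

The container $\cO\subset\R^3$ is a bounded smooth domain.
The reference bodies $\cS_1,\dots,\cS_N$ are closures of bounded smooth domains with connected complements $\cF_i=\R^3\setminus\cS_i$.
They have density one and center of mass $0$.
In the configuration $z=(h_i,O_i)_i\in(\R^3\times\mathrm{SO}(3))^N$, they occupy $\cS_i(z)=h_i+O_i\cS_i$.
Let $d(z)$ be the least distance between two of the sets $\cS_1(z),\dots,\cS_N(z),\R^3\setminus\cO$.
We always assume $d(z)>0$, and we denote the fluid domain by $\cF(z)$ and its outer normal by $n$.

Each body carries an anchoring strength $w_i\ge0$ and a preferred value $B_i\in C^\infty(\del\cS_i;\bS)$.
Likewise, the wall carries $w_0\ge0$ and $B_0$.
This defines functions $w$ and $B_z$ on $\del\cF(z)$, where $B_z(h_i+O_iy)=O_i\bullet B_i(y)$.
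The free energy is
\[
    E(z,Q)=\int_{\cF(z)}\Bigl(\frac12|\nabla Q|^2+f(Q)\Bigr)+\frac12\int_{\del\cF(z)}w|Q-B_z|^2 .
\]
With $O_i'=\hat\omega_iO_i$, we impose \eqref{eq:BE} in $\cF(z(t))$, together with
\begin{equation}\label{eq:bc}
    u=0\text{ on }\del\cO,\qquad u=h_i'+\omega_i\times(x-h_i)\text{ on }\del\cS_i(z),\qquad \del_nQ+w(Q-B_z)=0\text{ on }\del\cF(z).
\end{equation}
For the inertia matrices $J_i$, Newton's laws take the form
\begin{equation}\label{eq:newton}
    |\cS_i|\,h_i''=-\int_{\del\cS_i(z)}\Sigma n,\qquad (J_i\omega_i)'=-\int_{\del\cS_i(z)}(x-h_i)\times\Sigma n+\mathfrak t_i .
\end{equation}
The anchoring torque is given by $\mathfrak t_i\cdot\omega=w_i\int_{\del\cS_i(z)}Q:[\hat\omega,B_z]$ for $\omega\in\R^3$.
For $N=1$ and $w=0$, this is the system of \cite{BHR}.
We extend $u$ into the bodies by their rigid velocities.
The total energy and the dissipation are
\[
    \cE=\frac12\int_\cO|u|^2+E(z,Q),\qquad \cD=2\mu\int_\cO|\D(u)|^2+\int_{\cF(z)}|H|^2 .
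\]

Let $\varphi\in C_c^\infty(\cO)^3$ be rigid on each body, with angular velocities $\omega_i(\varphi)$.
If the bodies and the function $Q$ are transported by the flow of $\varphi$, then $E$ changes at the rate
\begin{equation}\label{eq:inner}
    \delta E[\varphi]=\int_{\cF(z)}\mathsf T(Q):\nabla\varphi-\sum_iw_i\int_{\del\cS_i(z)}Q:[\hat\omega_i(\varphi),B_z],
\end{equation}
where $\mathsf T(Q)=(\frac12|\nabla Q|^2+f(Q))\Id-\nabla Q\odot\nabla Q$.
We denote by $\cC(z)$ the space of those $\varphi$ which are also solenoidal.

\begin{defn}\label{def:weak}
A \emph{weak solution} on $[0,T)$ consists of a Lipschitz curve $z$ with $d(z)>0$, a solenoidal field $u\in C_w L^2\cap L^2H_0^1$ which equals the rigid velocity on each body, and $\bS$-valued functions $Q\in C_wH^1$ and $H\in L^2L^2$ on the fluid domain.
The latter spaces are defined through the charts of Section~\ref{sec:existence}.
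We require the following.
\begin{enumerate}[(i)]
    \item For a.e.\ $t$, we have $\int H:\Psi=-\del_QE(z,Q)[\Psi]$ for all $\Psi\in H^1(\cF(z);\bS)$.
    \item The equation $\del_tQ+u\cdot\nabla Q-S(\nabla u,Q)=H$ holds in distributions in the fluid region.
    \item If $t\mapsto\varphi(t)\in\cC(z(t))$ is Lipschitz with values in $C^2(\overline\cO)$ on a time interval, then, in distributions on that interval,
    \begin{equation}\label{eq:momentum}
        \frac{\rd}{\rd t}\int u\cdot\varphi-\int u\cdot(\del_t\varphi+u\cdot\nabla\varphi)+2\mu\int\D(u):\D(\varphi)-\int H:S(\nabla\varphi,Q)+\delta E[\varphi]=0 .
    \end{equation}
    \item We have $\cE(t)+\int_s^t\cD\le\cE(s)$ for $s=0$ and for a.e.\ $s>0$, and for all $t\in[s,T)$.
\end{enumerate}
The solution is \emph{maximal} if $T=\infty$, or if $d(z(t))\to0$ as $t\to T$.
\end{defn}

Integration by parts shows that smooth solutions to \eqref{eq:BE}, \eqref{eq:bc} and \eqref{eq:newton} satisfy (i)--(iv).
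An \emph{equilibrium} is a pair $(z,Q)$ with $\del_QE=0$ and $\delta E=0$.

By (i) and elliptic regularity, $Q(t)\in H^2$ for a.e.\ $t$.
Suppose that the flow of $\phi$ preserves every body and its anchoring, for instance because $\phi$ vanishes on the bodies.
Then this flow varies only $Q$, in the direction $-\phi\cdot\nabla Q\in H^1$, and (i) gives
\begin{equation}\label{eq:tangential}
    \delta E[\phi]=\int H:(\phi\cdot\nabla Q).
\end{equation}
Finally, $\|\nabla u\|_2^2=2\|\D(u)\|_2^2$ and Sobolev's inequality imply, with $C$ independent of $\cO$, that
\begin{equation}\label{eq:velocities}
    |h_i'|+|\omega_i|+\|u\|_6+\|\nabla u\|_2\le C\cD^{1/2}.
\end{equation}

\section{Equilibria of a single body, drag and interaction energy}\label{sec:equilibria}

In this section and in Sections~\ref{sec:static}--\ref{sec:profiles}, we consider the \emph{nematic phase} $b>0$, $27ac<b^2$, and all anchoring strengths are positive.
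The zeros of $f$ are then the rotations of
\[
    Q_\infty=s_*(e_3\otimes e_3-\Id/3),\qquad s_*=\bigl(b+\sqrt{b^2-24ac}\bigr)/(4c).
\]
The Hessian $L=f''(Q_\infty)$ vanishes on $\mathcal T=\{e_3\otimes v+v\otimes e_3:v\perp e_3\}$.
On $\mathcal T^\perp$, it has the positive eigenvalues $bs_*$ and $s_*(4cs_*-b)/3$.
We split $p=p_T+p_\perp$ accordingly and write $f'(Q_\infty+p)=Lp+g(p)$.
Conjugation with $\mathrm{diag}(1,1,-1)$ shows that the quartic polynomial $f(Q_\infty+p)$ is even in $p_T$.
Hence
\begin{equation}\label{eq:structure}
\begin{gathered}
    f(Q_\infty+p)\le C(|p_\perp|^2+|p|^4),\qquad |g(p)|\le C(|p|^2+|p|^3),\qquad |g(p)_T|\le C|p_T|(|p_\perp|+|p|^2),\\
    |f''(Q_\infty+p)[q,q]-Lq:q|\le C|p||q||q_\perp|+C(|p_\perp|+|p|^2)|q|^2,\\
    |f'''(Q_\infty+p)[q,q,q]|\le C(|q_\perp|+|p||q|)|q|^2 .
\end{gathered}
\end{equation}
By H\"older's inequality, on any measurable set,
\begin{equation}\label{eq:hessian}
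    \int|f''(Q_\infty+p)[q,q]-Lq:q|\le C\bigl(\|p\|_3+\|p\|_3^2+\|p_\perp\|_{3/2}\bigr)\bigl(\|q\|_6^2+\|q_\perp\|_2^2\bigr).
\end{equation}

\subsection{Profiles}
Consider one body $(\cS,w,B)$ in the whole space, and let $\cF=\R^3\setminus\cS$.
A \emph{profile} is a smooth map $Q_*\colon\overline\cF\to\bS$ such that $p=Q_*-Q_\infty\in L^6$, $\nabla p\in L^2$ and
\begin{equation}\label{eq:profile}
    \Delta Q_*=f'(Q_*)\text{ in }\cF,\qquad\del_nQ_*+w(Q_*-B)=0\text{ on }\del\cS,\qquad\int_{\del\cS}[Q_*,B]=0 .
\end{equation}
The last condition says that the anchoring torque vanishes.
For an integer $m\ge1$, the profile is \emph{of order $m$} if $p_T=O(|y|^{-m-1})$.
The next lemma is a counterpart of results in \cite{ABLV} for harmonic maps.
We set $\Gamma(y)=1/(4\pi|y|)$.

\begin{lem}\label{lem:far}
Every profile is of order $1$.
For a profile of order $m$, there is a harmonic map $\cP\colon\R^3\setminus\{0\}\to\mathcal T$, homogeneous of degree $-m-1$, such that, as $|y|\to\infty$,
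\begin{equation}\label{eq:far}
    |p-\cP|+|y|\,|\nabla(p-\cP)|=O(|y|^{-m-2}),\qquad p_\perp=O(|y|^{-2m-2}).
\end{equation}
\end{lem}

\begin{proof}
Interior estimates for the equation and its derivative show that $p\to0$ at infinity and that $|\nabla p(y)|\le C\|\nabla p\|_{L^2(B(y,1))}$ for large $|y|$.
Since $Q_*$ commutes with $f'(Q_*)$, we have $\mdiv[Q_*,\nabla Q_*]=0$.
The entries $(3,1)$ and $(3,2)$ of this identity read $\Delta p_T=\mdiv\mathsf b(p,\nabla p)$, where $\mathsf b$ is bilinear and
\[
    |\mathsf b|\le C(|p_T||\nabla p_\perp|+|p_\perp||\nabla p_T|).
\]
Multiply $p$ by a cut-off which vanishes on a large ball and equals one near infinity, and keep the name $p$.
Then $\|p\|_\infty$ is as small as we wish, and
\begin{equation}\label{eq:far system}
    \Delta p_T=\mdiv\mathsf b(p,\nabla p)+F_1,\qquad(\Delta-L)p_\perp=g(p)_\perp+F_2\qquad\text{in }\R^3,
\end{equation}
with $F_1,F_2\in C_c^\infty$.
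By \eqref{eq:profile}, the flux of $[Q_*,\nabla Q_*]$ through large spheres vanishes, so $\int F_1=0$.

By \eqref{eq:far system}, $\nabla p=\mathsf K\nabla p+O((1+|y|)^{-2})$.
The linear operator $\mathsf K$ is a multiplication by functions bounded by $C\|p\|_\infty$, followed by Riesz transforms or by convolutions with Yukawa kernels.
The weight $(1+|y|)^{76}$ belongs to the Muckenhoupt class $A_{40}$.
So $\mathsf K$ is a contraction on $L^{40}$, both with and without this weight, and the Neumann series gives $(1+|y|)^{1.9}\nabla p\in L^{40}$.
Thus $\nabla p=O(|y|^{-1.9})$ and $p=O(|y|^{-0.9})$.
The second equation in \eqref{eq:far system} yields $p_\perp=O(|y|^{-1.8})$ and $\nabla p_\perp=O(|y|^{-2.8})$, so $\mathsf b=O(|y|^{-3.7})$.
Therefore $p_T=-\nabla\Gamma*\mathsf b-\Gamma*F_1=O(|y|^{-2})$.

Now let $p_T=O(|y|^{-m-1})$.
Iterating the second equation finitely many times gives $p_\perp=O(|y|^{-2m-2})$, and the same bound for $\nabla p_\perp$.
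By \eqref{eq:structure}, $\Delta p_T=O(|y|^{-3m-3})$.
The moments of this source up to order $m+1$ converge absolutely.
Taylor expansion of $\Gamma$ then gives the multipole expansion of $p_T$ with remainder $O(|y|^{-m-2})$, and the terms decaying more slowly than $|y|^{-m-1}$ vanish by assumption.
The gradient bound follows from rescaled interior estimates.
\end{proof}

We call $\cP$ the \emph{multipole} of the profile.
It is a dipole for $m=1$ and a quadrupole for $m=2$.

\subsection{Orientation and stability}
Let $G$ be the identity component of the group of rotations $R$ with $R\cS=\cS$ and $B(Ry)=R\bullet B(y)$.
Its Lie algebra $\fg\subset\R^3$ is $\{0\}$, a line or $\R^3$.
Put $\fa=(\fg+\R e_3)^\perp$ and $R_\theta=\exp(\theta\hat e_3)$.
By the inverse function theorem, every rotation near $\bigcup_\theta R_\theta G$ can be written uniquely and smoothly as
\begin{equation}\label{eq:orientation}
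    O=A\,R,\qquad A=R_\theta e^{\hat\alpha},\qquad\theta\in\mathbb T=\R/2\pi\mathbb Z,\quad\alpha\in\fa\text{ small},\quad R\in G,
\end{equation}
where we fix $\theta=0$ if $e_3\in\fg$.
So $\theta$ is the azimuth about the director, and $\alpha$ is the tilt.

Let $\cH=\{q\in L^6(\cF;\bS):\nabla q,q_\perp\in L^2\}$ with $\|q\|_\cH^2=\|\nabla q\|_2^2+\|q_\perp\|_2^2$.
Functions of bounded support are dense in $\cH$.
After a rotation of the space variable, tilting the body amounts to replacing $B$ by $e^{\hat\alpha}\bullet B$.
The second variation of the energy is therefore
\[
    \cB(\alpha,q)=\int_\cF\bigl(|\nabla q|^2+f''(Q_*)[q,q]\bigr)+w\int_{\del\cS}\bigl(|q|^2-2q:[\hat\alpha,B]-Q_*:[\hat\alpha,[\hat\alpha,B]]\bigr).
\]
It is continuous on $\R^3\times\cH$ by \eqref{eq:hessian} and \eqref{eq:far}.

\begin{defn}
A profile is \emph{stable} if there is $c_0>0$ with $\cB(\alpha,q)\ge c_0(|\alpha|^2+\|q\|_\cH^2)$ on $\fa\times\cH$.
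\end{defn}

\subsection{The drag}
For $\zeta=(V,\beta)\in\R^3\times\R$, let $k_\zeta(y)=V+\beta e_3\times y$.
If $e_3\in\fg$, only $\beta=0$ is admitted.
Let $\cV$ be the space of solenoidal $U\in L^6(\R^3)^3$ with $\nabla U\in L^2$ such that $U=k_\zeta+\gamma\times y$ on $\cS$ for some $\zeta$ and some $\gamma\in\fg$.
This determines $\zeta=\zeta(U)$.
We set
\[
    \Lambda U=(U-k_\zeta)\cdot\nabla Q_*-S(\nabla U,Q_*)+\beta[\hat e_3,Q_*],\qquad
    \fd(U,\tilde U)=\int_\cF\bigl(2\mu\,\D(U):\D(\tilde U)+\Lambda U:\Lambda\tilde U\bigr).
\]
By \eqref{eq:far} and $[\hat e_3,Q_\infty]=0$, the quantity $\fd(U,U)$ is comparable to $\|\nabla U\|_2^2$.
Hence
\begin{equation}\label{eq:drag}
    \zeta\cdot\mathbf R\zeta=\min\{\fd(U,U):U\in\cV,\ \zeta(U)=\zeta\}
\end{equation}
defines a symmetric positive definite matrix $\mathbf R$.
Let $\cR$ be its translational $3\times3$ block, and let $\cR(\theta)=R_\theta\cR R_\theta^\top$.
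If $e_3\notin\fg$, the rotational mobility is $\nu=(\mathbf R^{-1})_{44}>0$.

\subsection{The interaction energy}
Suppose that the bodies have profiles $Q_i$ of order $m$, with multipoles $\cP_i$.
The objects above then carry the index $i$.
Let $E_*$ be the sum of the energies of the $Q_i$ in the domains $\cF_i$, surface terms included, and let $I=\{i:e_3\notin\fg_i\}$.
Fix a bounded smooth domain $\Omega$, and let $\Omega_*^N$ be the set of $N$-tuples of distinct points of $\Omega$.
For $X\in\Omega_*^N$ and $\theta\in\mathbb T^I$, we have
\[
    \cP_i^{X,\theta}(x):=R_{\theta_i}\bullet\cP_i\bigl(R_{\theta_i}^\top(x-X_i)\bigr)=\Gamma*\rho_i(x),
\]
where $\rho_i$ is a $\mathcal T$-valued harmonic polynomial in $\nabla$, homogeneous of degree $m$, applied to $\delta_{X_i}$.
Let $\psi$ solve $-\Delta\psi=\sum_i\rho_i$ in $\Omega$ with $\psi=0$ on $\del\Omega$.
The function $\psi_i^{\rm reg}=\psi-\Gamma*\rho_i$ is harmonic near $X_i$, and we define the smooth function
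\begin{equation}\label{eq:W}
    W(X,\theta)=-\frac12\sum_{i=1}^N\langle\rho_i,\psi_i^{\rm reg}\rangle .
\end{equation}

\section{Main results}\label{sec:main}

The first result holds for data of any size and includes the Neumann case $w=0$.

\begin{thm}\label{thm:A}
Let $a,b,\xi\in\R$, $c,\mu>0$ and $w_0,\dots,w_N\ge0$.
\begin{enumerate}[(a)]
    \item Let $d(z_0)>0$, let $Q_0\in H^1(\cF(z_0);\bS)$, and let $u_0$ lie in the $L^2$-closure of $\cC(z_0)$.
    Then there is a maximal weak solution with these initial values.
    \item For every maximal weak solution, either $d(z(t))\to0$ as $t\to T$, or $T=\infty$ and
    \[
        \int_0^\infty\Bigl(\cD^{1/2}+\sum_i(|h_i'|+|\omega_i|)\Bigr)\rd t<\infty .
    \]
    In the second case, there is an equilibrium $(z^\sharp,Q^\sharp)$ with $d(z^\sharp)>0$ such that $z(t)\to z^\sharp$, $u(t)\to0$ in $L^2$ and, after pull-back to $\cF(z^\sharp)$, $Q(t)\to Q^\sharp$ in $H^1$.
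\end{enumerate}
\end{thm}

For the second result, the bodies and all material constants are fixed, while
\[
    \cO=\eps^{-1}\Omega,\qquad B_0=Q_\infty,\qquad\eps\to0 .
\]
A configuration $z$ determines $X=(\eps h_i)_i$ and, by \eqref{eq:orientation}, the quantities $\theta_i$, $\alpha_i$ and $A_i$.
Let $\delta>0$ be so small that the balls $B(X_i,4\delta)$ are disjoint and contained in $\Omega$.
Let $\chi\in C_c^\infty(B(0,2\delta))$ be radial and equal to one on $B(0,\delta)$, and put $\chi_i(x)=\chi(\eps(x-h_i))$.
The superposition of the profiles is
\begin{equation}\label{eq:ansatz}
    Q_z(x)=Q_\infty+\sum_i\chi_i(x)\,R_{\theta_i}\bullet(Q_i-Q_\infty)\bigl(A_i^\top(x-h_i)\bigr).
\end{equation}
We write $X^\eps(t)$, $\theta^\eps(t)$ and $\alpha^\eps(t)$ for the parameters along a solution.
For some $M\in\R$, we assume
\begin{equation}\label{eq:data}
\begin{gathered}
    (X^\eps,\theta^\eps)(0)\to(X^0,\theta^0)\in\Omega_*^N\times\mathbb T^I,\qquad|\alpha^\eps(0)|+\|Q(0)-Q_{z(0)}\|_3\to0,\\
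    \cE(0)\le E_*+M\eps^{2m+1}.
\end{gathered}
\end{equation}
By \eqref{eq:far}, these conditions do not depend on the choice of $\chi$.
By \eqref{eq:ansatz energy} below, they hold with a suitable $M$ for $u_0=0$, $\alpha=0$ and $Q_0=Q_{z_0}$.

\begin{thm}\label{thm:B}
Consider the nematic phase with $\xi\in\R$ and $w_0,\dots,w_N>0$.
Suppose that each body has a stable profile of order $m\ge1$.
For each $\eps$, take any maximal weak solution satisfying \eqref{eq:data}.
For small $\eps$, the solutions exist on each of the compact intervals of rescaled time considered below, and the following holds as $\eps\to0$.
\begin{enumerate}[(a)]
    \item \emph{Rotation.}
    The curves $(X^\eps,\theta^\eps)(\eps^{-2m-1}s)$ converge locally uniformly in $s\ge0$ to $(X^0,\theta^f(s))$, where
    \begin{equation}\label{eq:fast}
        \dot\theta_i^f=-\nu_i\,\del_{\theta_i}W(X^0,\theta^f)\quad(i\in I),\qquad\theta^f(0)=\theta^0 .
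    \end{equation}
    \item \emph{Translation.}
    If $I\ne\emptyset$, assume that $\theta^f(s)\to\theta^1$ as $s\to\infty$, with $\nabla_\theta^2W(X^0,\theta^1)>0$.
    Let $(X,\theta)$ be the maximal continuous solution, defined on $[0,s^*)$ and starting from $(X^0,\theta^1)$, of
    \begin{equation}\label{eq:slow}
        \cR_i(\theta_i)\dot X_i=-\nabla_{X_i}W(X,\theta)\quad(1\le i\le N),\qquad\nabla_\theta W(X,\theta)=0,\quad\nabla_\theta^2W(X,\theta)>0 .
    \end{equation}
    If $I=\emptyset$, there is no variable $\theta$, and only the first equation remains.
    Then $X^\eps(\eps^{-2m-3}s)\to X(s)$ locally uniformly on $[0,s^*)$, and $\theta^\eps(\eps^{-2m-3}s)\to\theta(s)$ locally uniformly on $(0,s^*)$.
    \item \emph{Final state.}
    Suppose that $(X^0,\theta^0)$ lies in an open set $\cU\Subset\Omega_*^N\times\mathbb T^I$ with $W>M$ on $\del\cU$.
    This is automatic if $N=1$ and $\cP_1\ne0$.
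    Then, for small $\eps$, the solution is global, $(X^\eps,\theta^\eps)$ stays in $\cU$, and the solution converges to an equilibrium as $t\to\infty$.
    Every accumulation point of $\lim_{t\to\infty}(X^\eps,\theta^\eps)(t)$ as $\eps\to0$ is a critical point of $W$.
\end{enumerate}
\end{thm}

The third result provides stable profiles.
For $y'=(y_1,y_2,0)$ and $m\in\{1,2\}$, let
\[
    \cP^{(m)}(y)=y_3^{m-1}|y|^{-2m-1}(e_3\otimes y'+y'\otimes e_3).
\]

\begin{thm}\label{thm:C}
In the nematic phase, the following holds.
\begin{enumerate}[(a)]
    \item Let $\cS$ be any body.
    For a dense set of $(w,B)\in(0,\infty)\times C^\infty(\del\cS;\bS)$, the body has a stable profile after a rotation of its reference position.
    \item There is $\kappa_0=\kappa_0(a,b,c)>0$ with the following property.
    A ball of radius $\varrho\le1$ with homeotropic anchoring $B=s_*(n\otimes n-\Id/3)$ and $\kappa:=w\varrho^2/(1+w\varrho)\le\kappa_0$ has a stable profile of order $2$.
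    Its multipole is $\lambda\cP^{(2)}$, where $\lambda=\frac{s_*w\varrho^4}{3+w\varrho}(1+O(\kappa))>0$.
    \item Let $w>0$.
    For small $\kappa>0$, the unit ball with the Janus-type anchoring $B=Q_\infty+\kappa\cP^{(1)}$ has a stable profile of order $1$.
    Its multipole is $\lambda\cP^{(1)}$, where $\lambda=\frac{\kappa w}{2+w}(1+O(\kappa))>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (b) covers all $w>0$ if $\varrho\le\kappa_0$, which is the Saturn ring regime of \cite{ABL}.
In (b) and (c), we have $I=\emptyset$, so Theorem~\ref{thm:B}(b) applies with no further hypothesis.
For two such identical bodies, let $r=|X_1-X_2|$, and let $\phi$ be the angle between $X_1-X_2$ and $e_3$.
Their direct contribution $-\langle\rho_1,\Gamma*\rho_2\rangle$ to $W$ is
\[
    8\pi\lambda^2\,\frac{1-3\cos^2\phi}{r^3}\quad(m=1),\qquad\frac{8\pi\lambda^2}3\,\frac{35\cos^4\phi-30\cos^2\phi+3}{r^5}\quad(m=2).
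\]
These potentials have the form predicted in \cite{RNRP,RT,LPCS}.
The remaining part of $W$ comes from the wall.
\end{rem}

\begin{rem}
Contact is not treated here.
Theorem~\ref{thm:A} does not assert convergence if $d(z(t))\to0$, and Theorem~\ref{thm:B}(b) ends when the limiting points meet or the minimum in $\theta$ degenerates.
\end{rem}

\section{Transformation to a fixed domain and existence}\label{sec:existence}

Fix $z^0$ with $d(z^0)>0$.
We parametrize nearby configurations $z(\sigma)$ by $\sigma=(\sigma_i^1,\sigma_i^2)_i\in\R^{6N}$, setting $h_i=h_i^0+\sigma_i^1$ and $O_i=\exp(\hat\sigma_i^2)O_i^0$.
Take $\phi_i\in C_c^\infty(\cO)$ with disjoint supports and with $\phi_i=1$ near $\cS_i(z^0)$.
Then
\[
    \Phi_\sigma(y)=y+\sum_i\phi_i(y)\bigl(\sigma_i^1+(\exp(\hat\sigma_i^2)-\Id)(y-h_i^0)\bigr)
\]
is a diffeomorphism of $\overline\cO$ mapping $\cF(z^0)$ onto $\cF(z(\sigma))$ for $|\sigma|\le r_0$.
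Here $r_0$ depends only on a lower bound for $d(z^0)$.
We write $\bar Q=Q\circ\Phi_\sigma$, and likewise for other $\bS$-valued functions.
The Piola transform, given by $(\mathsf P_\sigma\bar\varphi)\circ\Phi_\sigma=(\det\nabla\Phi_\sigma)^{-1}\nabla\Phi_\sigma\,\bar\varphi$, maps $\cC(z^0)$ onto $\cC(z(\sigma))$.

The transformed energy $\bar E(\sigma,\bar Q)=E(z(\sigma),Q)$ is a continuous quartic polynomial in $\bar Q\in H^1(\cF(z^0))$ whose coefficients depend analytically on $\sigma$.
So it is real analytic on an open subset of $\cX=\R^{6N}\times H^1(\cF(z^0);\bS)$.

For $\ell\in\R^{6N}$, let $Z\ell=(\ell\cdot\del_\sigma\Phi_\sigma)\circ\Phi_\sigma^{-1}$.
If $\varphi$ is rigid on the bodies, there is a unique $\ell(\varphi)$ such that $\varphi=Z\ell(\varphi)$ on them.
Put
\[
    \mathsf M\varphi=(\varphi-Z\ell(\varphi))\cdot\nabla Q-S(\nabla\varphi,Q).
\]
Since $\delta E[Z\ell]=\del_\sigma\bar E\cdot\ell$, identity \eqref{eq:tangential} gives
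\begin{equation}\label{eq:force chart}
    \delta E[\varphi]-\int H:S(\nabla\varphi,Q)=\del_\sigma\bar E\cdot\ell(\varphi)+\int H:\mathsf M\varphi .
\end{equation}
The kinematic condition and the equation for $Q$ become
\begin{equation}\label{eq:Q chart}
    \sigma'=\ell(u),\qquad(\del_t\bar Q)\circ\Phi_\sigma^{-1}+\mathsf Mu=H .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
We use a Galerkin scheme in the chart at $z_0$, with a projected molecular field as in \cite{ADL}.
Choose increasing finite-dimensional spaces $\cC_j\subset\cC(z_0)$ and $\mathcal Y_j\subset C^\infty(\overline{\cF(z_0)};\bS)$ whose unions are dense in these spaces in the $C^1$-norm.
We seek $\sigma_j$, $u_j\in\mathsf P_{\sigma_j}\cC_j$ and $\bar Q_j,\bar H_j\in\mathcal Y_j$ with $\sigma_j'=\ell(u_j)$ and
\begin{gather}
    \int H_j:\Psi=-\del_Q\bar E[\bar\Psi],\qquad\int\bigl((\del_t\bar Q_j)\circ\Phi_{\sigma_j}^{-1}+\mathsf Mu_j-H_j\bigr):\Psi=0,\label{eq:gal1}\\
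    \int(\del_tu_j+u_j\cdot\nabla u_j)\cdot\varphi+2\mu\int\D(u_j):\D(\varphi)+\int H_j:\mathsf M\varphi+\del_\sigma\bar E\cdot\ell(\varphi)=0\label{eq:gal2}
\end{gather}
for all $\bar\Psi\in\mathcal Y_j$ and $\varphi\in\mathsf P_{\sigma_j}\cC_j$.
Here $\bar E$ and $\mathsf M$ are evaluated at $(\sigma_j,\bar Q_j)$.
We take $\sigma_j(0)=0$ and initial values converging to $(u_0,Q_0)$ in $L^2\times H^1$.
This is a smooth system of ordinary differential equations with positive definite mass matrices.

Testing the three equations with $\bar\Psi=\del_t\bar Q_j$, $\Psi=H_j$ and $\varphi=u_j$, respectively, we obtain $\cE_j'=-\cD_j$.
Since $|\sigma_j'|\le C\|u_j\|_2$, the solutions stay in the chart on an interval $[0,T_0]$ that depends only on an upper bound for $\cE(0)$ and a lower bound for $d(z_0)$.
There, $u_j$ is bounded in $L^\infty L^2\cap L^2H^1$, $\bar Q_j$ in $L^\infty H^1$, and $\bar H_j$ in $L^2L^2$.

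For fixed $\bar\varphi$ and $\bar\Psi$, the time derivatives of $\int u_j\cdot\mathsf P_{\sigma_j}\bar\varphi$ and $\int Q_j:\Psi$ are bounded in $L^2(0,T_0)$.
By the Arzel\`a--Ascoli theorem, along a subsequence, $\sigma_j\to\sigma$ uniformly, and for every $t$ we have $u_j(t)\rightharpoonup u(t)$ in $L^2$ and $\bar Q_j(t)\rightharpoonup\bar Q(t)$ in $H^1$.
The limits are weakly continuous.
Interpolation between $H^{-1}$ and $H^1$ gives $u_j\to u$ in $L^2L^2$.
Compact embeddings give $\bar Q_j\to\bar Q$ in $L^4L^4$ and, on the boundary, in $L^2L^2$.
We may also assume $\bar H_j\rightharpoonup\bar H$.

The first equation in \eqref{eq:gal1} now passes to the limit and gives (i).
Testing this equation with $Q_j$, and (i) with $Q$, shows that $\iint|\nabla Q_j|^2\to\iint|\nabla Q|^2$.
Hence $\bar Q_j\to\bar Q$ in $L^2H^1$.
This allows us to pass to the limit in all remaining terms, including $\del_\sigma\bar E$.
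By \eqref{eq:force chart} and density, we obtain (ii), and \eqref{eq:momentum} for $\varphi=\mathsf P_\sigma\bar\varphi$ with constant $\bar\varphi\in\cC(z_0)$.
For a general test field, $\bar\varphi$ is Lipschitz with values in $C^1$, and we approximate it by functions that are piecewise affine in time.
Property (iv) follows from lower semicontinuity at $t$ and from the convergence of the energies at $s=0$ and, along a subsequence, at a.e.\ $s$.

We restart at $T_0$.
Concatenation preserves (i)--(iv), and the energy stays below $\cE(0)$.
If the resulting interval $[0,T)$ is bounded, the step lengths tend to zero, so $\liminf_{t\to T}d(z(t))=0$.
Since $z$ is Lipschitz, $d(z(t))\to0$.
\end{proof}

\section{Convergence to equilibrium for large data}\label{sec:convergence}

We use the following form of the \L{}ojasiewicz--Simon inequality \cite{Sim,HJ}.
Let $F$ be real analytic near a point $Y^\sharp$ of a Hilbert space $\cX$, and let $F''(Y^\sharp)\colon\cX\to\cX'$ be Fredholm.
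Then there is $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{eq:LS}
    |F(Y)-F(Y^\sharp)|^{1-\vartheta}\le C\|F'(Y)\|_{\cX'}\qquad\text{near }Y^\sharp .
\end{equation}
This is trivial if $Y^\sharp$ is not critical.
It applies to $F=\bar E$ at every point, since $\bar E''$ is a compact perturbation of a coercive form.

Fix a weak solution.
We call a time \emph{regular} if $\cD$ is finite there, (i) holds there, and (iv) holds starting from it.
In a chart, we write $Y=(\sigma,\bar Q)$.
Constants may depend on the chart and on $\cE(0)$.

\begin{lem}\label{lem:slope}
\begin{enumerate}[(a)]
    \item If $s<t$ are regular and $z$ stays in the chart on $[s,t]$, then
    \[
        \|Y(t)-Y(s)\|_\cX\le C\Bigl(\cD(s)^{1/2}+\cD(t)^{1/2}+\int_s^t\cD^{1/2}\Bigr).
    \]
    \item If $z$ stays in the chart on an interval $J$ of length one, then there is a regular time $t$ in the interior of $J$ with $\cD(t)+\|\bar E'(Y(t))\|_{\cX'}^2\le C\int_J\cD$.
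\end{enumerate}
\end{lem}

\begin{proof}
Subtract the identities (i) at the times $s$ and $t$, and test with $\bar Q(t)-\bar Q(s)$.
We use that $f''$ is bounded from below and that $\|\cdot\|_2\le\eta\|\cdot\|_{H^1}+C_\eta\|\cdot\|_1$ for all $\eta>0$.
This gives
\begin{equation}\label{eq:garding}
    \|Y(t)-Y(s)\|_\cX\le C\bigl(\|H(s)\|_2+\|H(t)\|_2+|\sigma(t)-\sigma(s)|+\|\bar Q(t)-\bar Q(s)\|_1\bigr),
\end{equation}
for which only $z(s)$ and $z(t)$ need to lie in the chart.
By \eqref{eq:Q chart} and the energy bound,
\begin{equation}\label{eq:speed}
    |\sigma'|+\|\del_t\bar Q\|_1\le C\cD^{1/2}.
\end{equation}
This proves (a).

For (b), choose $\varphi_k(\sigma)\in\cC(z(\sigma))$, smooth in $\sigma$, such that $\ell(\varphi_k)$ is the $k$-th unit vector.
Such fields are obtained by cutting off vector potentials of rigid fields.
Insert $\varphi_k(\sigma(t))$ into \eqref{eq:momentum}, use \eqref{eq:force chart}, and integrate against a translate $\eta\in C_c^\infty(J)$ of a fixed bump function with integral one.
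All terms other than $\del_{\sigma_k}\bar E$ are bounded by $C\int_J\cD^{1/2}$, so
\[
    \Bigl|\int_J\eta(s)\,\del_\sigma\bar E(Y(s))\rd s\Bigr|\le C\int_J\cD^{1/2}.
\]
Take a regular $t$ with $\cD(t)\le\int_J\cD$.
Since $\del_\sigma\bar E$ is Lipschitz on bounded sets, (a) allows us to replace $Y(s)$ by $Y(t)$ with an error of at most $C(\int_J\cD)^{1/2}$.
Finally, $\|\del_Q\bar E(Y(t))\|\le C\|H(t)\|_2$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Suppose that $d(z(t))$ does not tend to zero.
Then $T=\infty$, and there are $t_k\to\infty$ with $z(t_k)\to z^\sharp$ and $d(z^\sharp)>0$.
By $\int_0^\infty\cD<\infty$ and \eqref{eq:velocities}, we may move each $t_k$ by at most one so that it is regular and $\cD(t_k)\to0$.
We use the chart at $z^\sharp$.
By compactness in $L^1$ and \eqref{eq:garding}, a subsequence of $Y(t_k)$ converges in $\cX$ to some $Y^\sharp=(0,Q^\sharp)$.
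Hence $\cE$ decreases to $\bar E(Y^\sharp)$ along regular times.

Fix a large $k$ and shift time so that $t_k=0$.
For integers $j\ge0$, set
\[
    a_j=\Bigl(\int_j^{j+1}\cD\Bigr)^{1/2},\qquad b_j=\inf\{\cE(s):s\le j\text{ regular}\}-\bar E(Y^\sharp)\ge0 .
\]
By (iv), $a_j^2\le b_j-b_{j+1}$.
Let $\eta>0$ be small, and suppose that $a_0+\dots+a_j\le\eta$.
Then $z$ stays in the chart on $[0,j+1]$ by \eqref{eq:speed}.
Let $t\in(j,j+1)$ be the time from Lemma~\ref{lem:slope}(b).
By Lemma~\ref{lem:slope}(a), $Y(t)$ lies in the neighborhood where \eqref{eq:LS} holds, provided $\eta$ is small and $k$ is large.
Therefore
\[
    b_{j+1}\le\tfrac12\|u(t)\|_2^2+|\bar E(Y(t))-\bar E(Y^\sharp)|\le Ca_j^{1/(1-\vartheta)}.
\]
We now use a summation argument familiar from discrete descent methods.
By concavity,
\[
    a_{j+1}^2\le\vartheta^{-1}b_{j+1}^{1-\vartheta}(b_{j+1}^\vartheta-b_{j+2}^\vartheta)\le Ca_j(b_{j+1}^\vartheta-b_{j+2}^\vartheta),
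    \quad\text{so}\quad a_{j+1}\le\tfrac12a_j+C(b_{j+1}^\vartheta-b_{j+2}^\vartheta).
\]
The same holds for all smaller indices, and summation gives $a_0+\dots+a_{j+1}\le2a_0+Cb_0^\vartheta$.
The right-hand side is at most $\eta$ if $k$ is large.
By induction, $\sum_ja_j\le\eta$, so $\cD^{1/2}$ is integrable.

By \eqref{eq:speed}, $Y(t)$ converges in $\R^{6N}\times L^1$, necessarily to $Y^\sharp$, and hence weakly in $\cX$.
By (iv), $\limsup_{t\to\infty}\cE(t)\le\bar E(Y^\sharp)$.
This forces $u(t)\to0$ in $L^2$ and $\bar Q(t)\to Q^\sharp$ in $H^1$.
Lemma~\ref{lem:slope}(b) gives $\bar E'(Y^\sharp)=0$, so the limit is an equilibrium by \eqref{eq:tangential}.
\end{proof}

\section{Energy and forces for well-separated bodies}\label{sec:static}

We work under the assumptions of Theorem~\ref{thm:B}.
Fix a compact set $K\subset\Omega_*^N$ and a number $\delta$ that is admissible in \eqref{eq:ansatz} for all $X\in K$.
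Constants may depend on $K$ and $M$, but not on $\eps$ or on time.
For a state $(z,Q)$ with $X\in K$, we set
\[
    q=Q-Q_z,\qquad q_i(y)=R_{\theta_i}^\top\bullet q(h_i+A_iy),\qquad\|q\|_*^2=\|\nabla q\|_2^2+\|q_\perp\|_2^2+\int_{\del\cO}|q|^2 .
\]
We extend $q$ into the bodies so that its Dirichlet integral grows by at most a fixed factor.
Rescaling the Sobolev inequality of $\Omega$, we find
\begin{equation}\label{eq:sobolev}
    \|q\|_6+\eps^{1/2}\|q\|_3+\eps\|q\|_2\le C\|q\|_* .
\end{equation}

\begin{lem}\label{lem:coercive}
There are $\delta_0,c_0>0$ such that, if $\eps$ is small and $\|q\|_3+|\alpha|\le\delta_0$, then
\[
    E(z,Q)\ge E_*+c_0(\|q\|_*^2+|\alpha|^2)-C\eps^{2m+1}.
\]
\end{lem}

\begin{proof}
Let $E^0$ be the energy in which the anchoring value $A_i\bullet B_i(y)$ at the point $h_i+A_iy$ is replaced by $R_{\theta_i}\bullet B_i(y)$.
Then
\[
    E(z,Q)=E^0(Q)-\sum_iw_i\int_{\del\cS_i}(Q_i+q_i):(e^{\hat\alpha_i}\bullet B_i-B_i).
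\]
The bulk energy is invariant under independent rotations of the variable and of the values.
Thus $Q_z$ satisfies the boundary conditions belonging to $E^0$, and $H_z=\Delta Q_z-f'(Q_z)$ is supported in the shells $\delta\le\eps|x-h_i|\le2\delta$.
By \eqref{eq:structure} and \eqref{eq:far}, we have $|H_z|\le C\eps^{m+3}$, hence $\|H_z\|_{6/5}\le C\eps^{m+1/2}$, and
\begin{equation}\label{eq:ansatz energy}
    E^0(Q_z)=E_*+\eps^{2m+1}(c_\chi+o(1)),\qquad c_\chi=\frac12\sum_i\int_{|x|>\delta}\bigl(|\nabla(\chi\cP_i)|^2-|\nabla\cP_i|^2\bigr).
\end{equation}

We expand in $(\alpha,q)$.
The term linear in $\alpha$ vanishes by \eqref{eq:profile}.
The quartic term $\frac c4|q|^4$ is nonnegative.
The cubic bulk term is bounded by $C\|q\|_3\|q\|_*^2$, by \eqref{eq:structure} and $\|Q_z-Q_\infty\|_3\le C$.
Hence
\begin{equation}\label{eq:taylor}
    E(z,Q)\ge E^0(Q_z)-\int H_z:q+\frac12\cB_z(\alpha,q)-C(\|q\|_3+|\alpha|)(\|q\|_*^2+|\alpha|^2).
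\end{equation}
Here $\cB_z$ is the sum of $\int(|\nabla q|^2+f''(Q_z)[q,q])+w_0\int_{\del\cO}|q|^2$ and the surface terms of the forms $\cB_i(\alpha_i,q_i)$.

Choose Lipschitz functions with $\eta_0^2+\dots+\eta_N^2=1$ as follows.
For $i\ge1$, let $\eta_i=1$ where $|x-h_i|\le\eps^{-1/4}$ and $\eta_i=0$ where $|x-h_i|\ge\eps^{-1/2}$.
In between, $\eta_i$ and $\eta_0$ are the cosine and sine of an affine function of $\log|x-h_i|$.
Then $\|\nabla\eta_j\|_3\le C|\log\eps|^{-2/3}$ for all $j$, and the usual localization formula gives
\[
    \cB_z(\alpha,q)=\sum_{i\ge1}\cB_i\bigl(\alpha_i,(\eta_iq)_i\bigr)+\cB_z(0,\eta_0q)-\sum_{j\ge0}\int|\nabla\eta_j|^2|q|^2 .
\]
The last term is $o(1)\|q\|_*^2$.
On the support of $\eta_0$, the norms of $p=Q_z-Q_\infty$ in \eqref{eq:hessian} are $o(1)$ by \eqref{eq:far}.
The stability of the profiles thus yields
\begin{equation}\label{eq:IMS}
\begin{aligned}
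    \cB_z(\alpha,q)\ge{}&c_0\sum_{i\ge1}\bigl(|\alpha_i|^2+\|\eta_iq\|_*^2\bigr)+\int\bigl(|\nabla(\eta_0q)|^2+\eta_0^2\,Lq:q\bigr)\\
    &+w_0\int_{\del\cO}|q|^2-o(1)\|q\|_*^2 .
\end{aligned}
\end{equation}
Since $\sum_j\|\eta_jq\|_*^2\ge\|q\|_*^2$, the form $\cB_z$ is uniformly coercive.
The claim follows from \eqref{eq:taylor} and Young's inequality.
\end{proof}

Force and torque will be expressed by fluxes through the shells.
For $(V,\beta)\in\R^3\times\R$ and $k(x)=V+\beta e_3\times(x-h_i)$, we define
\[
    \cG_i(V,\beta)=\int\Bigl(\mathsf T(Q)k\cdot\nabla\chi_i+\beta\,[\hat e_3,Q]:(\nabla\chi_i\cdot\nabla Q)\Bigr).
\]

\begin{prop}\label{prop:static}
Consider states, along a sequence $\eps\to0$, with $\|q\|_*+|\alpha|\le C_1\eps^{m+1/2}$, whose parameters converge to $(X,\theta)\in K\times\mathbb T^I$.
\begin{enumerate}[(a)]
    \item We have $\liminf\eps^{-2m-1}(E(z,Q)-E_*)\ge W(X,\theta)$.
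    \item We have $|\cG_i(V,\beta)|\le C(\eps^{2m+2}|V|+\eps^{2m+1}|\beta|)$, where $C$ depends on the states only through $C_1$ and $K$.
    If in addition $\|\Delta Q-f'(Q)\|_2=o(\eps^{m+3/2})$, then
    \[
        \eps^{-2m-2}\cG_i(V,0)\to V\cdot\nabla_{X_i}W(X,\theta),\qquad\eps^{-2m-1}\cG_i(0,1)\to\del_{\theta_i}W(X,\theta),
    \]
    the latter for $i\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to argue along subsequences.
The functions $r_\eps(x)=\eps^{-m-1}q(x/\eps)$ are bounded in $H^1(\Omega)$.
Their traces are $O(\eps^{1/2})$ in $L^2(\del\Omega)$, and $(r_\eps)_\perp$ is $O(\eps)$ in $L^2$ outside the rescaled bodies.
So $r_\eps\rightharpoonup r$ for some $r\in H_0^1(\Omega;\mathcal T)$.
We abbreviate $P_i=\cP_i^{X,\theta}$ and $\chi^i=\chi(\cdot-X_i)$.

\emph{Step 1: the energy.}
Let $\tilde\rho_i=-\Delta((1-\chi^i)P_i)\in C_c^\infty(\Omega)$ and $\tilde\rho=\sum_i\tilde\rho_i$.
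By \eqref{eq:structure} and \eqref{eq:far}, the $\mathcal T$-part of the bounded function $\eps^{-m-3}H_z(\cdot/\eps)$ converges uniformly to $\tilde\rho$.
Moreover, $\eta_0(\cdot/\eps)r_\eps\rightharpoonup r$, and $\|q\|_3\to0$ by \eqref{eq:sobolev}.
By \eqref{eq:ansatz energy}--\eqref{eq:IMS}, the lower limit in (a) is at least
\[
    c_\chi+\int_\Omega\Bigl(\frac12|\nabla r|^2-\tilde\rho:r\Bigr)\ge c_\chi-\frac12\int_\Omega\tilde\rho:(-\Delta_\Omega)^{-1}\tilde\rho,
\]
where $\Delta_\Omega$ is the Dirichlet Laplacian.
The difference $\rho_i-\tilde\rho_i$ is the Laplacian of a distribution supported in $\overline{B(X_i,2\delta)}$.
So it annihilates functions that are harmonic near this ball.
Since also $\Gamma*\tilde\rho_i=(1-\chi^i)P_i$, the right-hand side equals
\[
    W+c_\chi-\frac12\sum_i\int|\nabla((1-\chi)\cP_i)|^2=W-\sum_i\int\nabla\cP_i:\nabla((1-\chi)\cP_i)=W .
\]

\emph{Step 2: the far field.}
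In this step, local spaces refer to $\Omega\setminus\{X_1,\dots,X_N\}$.
By \eqref{eq:far},
\[
    \psi_\eps(x):=\eps^{-m-1}(Q(x/\eps)-Q_\infty)\rightharpoonup\psi_0:=\sum_i\chi^iP_i+r\quad\text{in }H^1_{\rm loc},
\]
and $(\psi_\eps)_\perp=O(\eps)$ in $L^2_{\rm loc}$.
By \eqref{eq:structure},
\begin{equation}\label{eq:potential}
    \eps^{-2m-4}f(Q(\cdot/\eps))\le C\bigl(\eps^{-2}|(\psi_\eps)_\perp|^2+\eps^{2m}|\psi_\eps|^4\bigr).
\end{equation}
The bound for $\cG_i$ follows by a change of variables.

Under the additional assumption,
\[
    \Delta\psi_\eps-\eps^{-2}L\psi_\eps=\eps^{-m-3}g(\eps^{m+1}\psi_\eps)+o(1)\quad\text{in }L^2_{\rm loc}.
\]
The nonlinear term is at most $C(\eps^{m-1}|\psi_\eps|^2+\eps^{2m}|\psi_\eps|^3)$, so it is bounded in $L^2_{\rm loc}$.
Testing with a cut-off times $(\psi_\eps)_\perp$ shows that $\nabla(\psi_\eps)_\perp$ and $\eps^{-1}(\psi_\eps)_\perp$ tend to zero in $L^2_{\rm loc}$.
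The $\mathcal T$-part of the nonlinear term is at most $C(\eps^{m-1}|\psi_\eps||(\psi_\eps)_\perp|+\eps^{2m}|\psi_\eps|^3)$, so $\Delta(\psi_\eps)_T\to0$ in $L^{3/2}_{\rm loc}$.
Consequently, $\psi_\eps\to\psi_0$ strongly in $H^1_{\rm loc}$, the expression \eqref{eq:potential} tends to zero in $L^1_{\rm loc}$, and $\psi_0$ is harmonic away from the $X_i$.
For $\psi$ as in \eqref{eq:W}, the difference $\psi_0-\psi$ lies in $H_0^1(\Omega)$ and is harmonic outside finitely many points.
Points have zero capacity, so $\psi_0=\psi$.

\emph{Step 3: the fluxes.}
Now let $k(x)=V+\beta e_3\times(x-X_i)$, where $\beta=0$ if $i\notin I$, and put $\mathsf A=-k\cdot\nabla+\beta[\hat e_3,\cdot]$.
By Step 2, $\eps^{-2m-2}\cG_i(V,0)+\eps^{-2m-1}\cG_i(0,\beta)$ converges to
\[
    \int\mathsf J(\psi)\cdot\nabla\chi^i,\qquad\mathsf J_j(\psi)=\tfrac12|\nabla\psi|^2k_j+\del_j\psi:\mathsf A\psi .
\]
For smooth functions, $\mdiv\mathsf J(\psi)=\Delta\psi:\mathsf A\psi$.
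Let $\rho_i^\flat$ be a radial mollification of $\rho_i$ supported in $B(X_i,\delta)$.
Replacing $\psi$ by $\Gamma*\rho_i^\flat+\psi_i^{\rm reg}$ does not change it on the support of $\nabla\chi^i$.
So the limit equals
\[
    \int\rho_i^\flat:\mathsf A\bigl(\Gamma*\rho_i^\flat+\psi_i^{\rm reg}\bigr)=\langle\rho_i,\mathsf A\psi_i^{\rm reg}\rangle=-\langle\mathsf A\rho_i,\psi_i^{\rm reg}\rangle .
\]
Here we used the mean value property, and that $\mathsf A$ is skew-symmetric and commutes with convolution by $\Gamma$.
Finally, $\mathsf A\rho_i$ is the derivative of $\rho_i$ with respect to $(X_i,\theta_i)$ in the direction $(V,\beta)$.
By \eqref{eq:W} and the symmetry of the Green function, the last expression is $V\cdot\nabla_{X_i}W+\beta\,\del_{\theta_i}W$.
\end{proof}

\section{The law of motion}\label{sec:law}

Let $K$ be a compact neighborhood of $X^0$ in $\Omega_*^N$, and consider the solutions from Theorem~\ref{thm:B}.
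Let $T_\eps$ be the first time at which $X^\eps$ leaves $K$.
A maximal solution cannot end while $X^\eps\in K$, so $T_\eps=\infty$ if there is no such time.

\begin{lem}\label{lem:apriori}
For small $\eps$ and all finite $t\le T_\eps$, the decomposition \eqref{eq:orientation} is valid, and
\[
    \|q(t)\|_*^2+|\alpha(t)|^2+\int_0^t\cD\le C\eps^{2m+1}.
\]
\end{lem}

\begin{proof}
The function $\|q\|_3+|\alpha|$ is continuous in time, since $Q$ is weakly continuous in $H^1$.
It is initially smaller than $\delta_0$.
As long as it does not exceed $\delta_0$, the estimate follows from Lemma~\ref{lem:coercive}, (iv) and \eqref{eq:data}.
By \eqref{eq:sobolev}, we then have $\|q\|_3+|\alpha|\le C\eps^m$, so the value $\delta_0$ is never reached.
\end{proof}

We treat both time scales at once.
The rescaled time is $s=\tau(t-t_\eps)$, and $v$ is the size of the velocities, where
\[
    (\tau,v)=(\eps^{2m+1},\eps^{2m+1})\quad\text{(fast scale)}\qquad\text{or}\qquad(\tau,v)=(\eps^{2m+3},\eps^{2m+2})\quad\text{(slow scale)}.
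\]
In both cases, $\tau\le v$, and Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:dissipation}
    \int v^{-2}\cD\rd s\le C .
\end{equation}
Since $|\theta_i'|+|\alpha_i'|\le C|\omega_i|$, it follows from \eqref{eq:velocities} that $X^\eps$ is uniformly $\frac12$-H\"older on the slow scale, and that $\theta^\eps$ is uniformly $\frac12$-H\"older on the fast scale.
On bounded intervals of the fast scale, $X^\eps$ varies by $O(\eps)$.

\begin{prop}\label{prop:window}
Let $[t_\eps,t_\eps+s_0/\tau]\subset[0,T_\eps]$, and suppose that $(X^\eps,\theta^\eps)\to(X,\theta)$ uniformly in $s\in[0,s_0]$ along a sequence $\eps\to0$.
On the fast scale, $X$ is constant and $\dot\theta_i=-\nu_i\del_{\theta_i}W(X,\theta)$ for $i\in I$.
On the slow scale, $\cR_i(\theta_i)\dot X_i=-\nabla_{X_i}W(X,\theta)$ for all $i$.
\end{prop}

\begin{proof}
Fix $i$.
We drop this index from $h$, $A$, $\alpha$ and $\omega$, and we pass to subsequences freely.

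\emph{Step 1: the equation for $Q$.}
In the frame $x=h+Ay$, set $\check u=A^\top u$, $\check Q=A^\top\bullet Q$ and $\check H=A^\top\bullet H$, where $u$ and $H$ are extended by zero.
The velocity of the frame is
\[
    \check k(y)=A^\top h'+A^\top A'y=A^\top h'+\bigl((\theta_i^\eps)'e_3+\alpha'+O(|\alpha||\omega|)\bigr)\times y .
\]
By \eqref{eq:orientation}, $\check u-\check k=\gamma\times y$ on $\cS_i$ for some $\gamma(t)\in\fg_i$.
Since $S(\hat\omega,Q)=[\hat\omega,Q]$, equation (ii) becomes
\begin{equation}\label{eq:frame}
    \tau\,\del_s\check Q+(\check u-\check k)\cdot\nabla\check Q-S(\nabla(\check u-\check k),\check Q)=\check H .
\end{equation}
By Lemma~\ref{lem:apriori}, $\alpha\to0$ and $\check Q\to Q_i$ in $H^1_{\rm loc}(\overline{\cF_i})$, uniformly in $s$.
By \eqref{eq:velocities} and \eqref{eq:dissipation}, we have
\[
    \check u/v\rightharpoonup U,\qquad\nabla\check u/v\rightharpoonup\nabla U,\qquad\check H/v\rightharpoonup H_0,\qquad(A^\top h',(\theta_i^\eps)')/v\rightharpoonup\zeta
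\]
weakly in $L^2(0,s_0)$ with values in $L^6(\R^3)$, $L^2(\R^3)$, $L^2(\cF_i)$ and $\R^4$, respectively.
Moreover, $\alpha'/v=(\tau/v)\del_s\alpha$ is bounded in $L^2(0,s_0)$ and tends to zero in distributions.
Hence $\check k/v\rightharpoonup k_\zeta$, and $U(s)\in\cV_i$ with $\zeta(U(s))=\zeta(s)$ for a.e.\ $s$.
Divide \eqref{eq:frame} by $v$.
The first term becomes $(\tau/v)\del_s(\check Q-Q_i)$ and tends to zero in distributions.
The other terms are products of weakly and strongly convergent factors.
We obtain
\begin{equation}\label{eq:H0}
    H_0=\Lambda_iU .
\end{equation}

\emph{Step 2: test fields.}
Let $\tilde U\in\cV_i$ be smooth and compactly supported, with $\tilde U=V+(\beta e_3+\tilde\gamma)\times y$ on $\cS_i$ and $\tilde\gamma\in\fg_i$.
On the slow scale, we only take $\beta=0$.
Fix a linear map $e\mapsto\mathsf Le$ from $\R^3$ to smooth, compactly supported solenoidal fields with $\mathsf Le=e\times y$ on $\cS_i$.
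We define
\[
    \varphi(t,h+Ay)=A\bigl(\tilde U+\beta\,\mathsf L(e^{-\hat\alpha}e_3-e_3)\bigr)(y),\qquad k(x)=AV+\beta e_3\times(x-h).
\]
Then $\varphi$ is admissible in \eqref{eq:momentum}.
On the $i$-th body, $\varphi-\chi_ik=(A\tilde\gamma)\times(x-h)$ generates an exact symmetry, and this field vanishes on the other bodies.
So \eqref{eq:tangential} applies to $\phi=\varphi-\chi_ik$.

To compute $\delta E[\chi_ik]$, we test (i) with $\Psi=\chi_i[\hat e_3,Q]$.
The invariance of the bulk energy under conjugation gives
\[
    -w_i\int_{\del\cS_i(z)}Q:[\hat e_3,B_z]=\int\chi_iH:[\hat e_3,Q]+\int[\hat e_3,Q]:(\nabla\chi_i\cdot\nabla Q).
\]
We insert this into \eqref{eq:inner} and use that $\mathsf T(Q)$ is symmetric.
The result is the exact identity
\begin{equation}\label{eq:noether}
\begin{gathered}
    \delta E[\varphi]-\int H:S(\nabla\varphi,Q)=\int H:\Xi+\cG_i(AV,\beta),\\
    \Xi=(\varphi-\chi_ik)\cdot\nabla Q-S(\nabla\varphi,Q)+\beta\chi_i[\hat e_3,Q].
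\end{gathered}
\end{equation}

We claim that $A^\top\bullet\Xi(h+A\,\cdot)\to\Lambda_i\tilde U$ in $L^2(\cF_i)$, uniformly in $s$.
For the terms containing $\varphi$, this follows from the local convergence of $\check Q$.
In the terms containing $\chi_i$, we write $Q=Q_z+q$.
Since $|\chi_ik|\le C/\eps$, estimate \eqref{eq:sobolev} bounds the contribution of $q$ by $C\eps^{-1}\|q\|_*\le C\eps^{m-1/2}$.
The contribution of $Q_z$ converges locally uniformly and is dominated by $C(1+|y|)^{-m-1}\in L^2$.
This proves the claim.

\emph{Step 3: the momentum equation.}
Divide \eqref{eq:momentum} by $v$.
The first term becomes $\tau\del_s\int(u/v)\cdot\varphi$ and tends to zero in distributions.
By \eqref{eq:velocities}, the second term is bounded by $C\cD/v$, which is $O(v)$ in $L^1(0,s_0)$.
Next, $v\le\eps^{2m+1}=o(\eps^{m+3/2})$.
So \eqref{eq:dissipation} gives $\|H\|_2=o(\eps^{m+3/2})$ for a.e.\ $s$, along a subsequence.
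Proposition~\ref{prop:static}(b) and dominated convergence determine the limit of $\cG_i/v$.
With \eqref{eq:H0} and \eqref{eq:noether}, we find, for a.e.\ $s$,
\begin{equation}\label{eq:cell}
    \fd_i(U,\tilde U)=\begin{cases}-\beta\,\del_{\theta_i}W(X,\theta)&\text{on the fast scale},\\-R_{\theta_i}V\cdot\nabla_{X_i}W(X,\theta)&\text{on the slow scale}.\end{cases}
\end{equation}

In a smooth exterior domain, the solenoidal $C_c^\infty$-fields are dense, in the Dirichlet norm, among the solenoidal $L^6$-fields with square integrable gradient and zero trace \cite[Section~III.5]{Gal}.
We subtract smooth lifts of the rigid velocities and use a countable dense family.
Then, for a.e.\ $s$, \eqref{eq:cell} holds for all $\tilde U\in\cV_i$, with $\beta=0$ on the slow scale.
In particular, $\fd_i(U,\tilde U)=0$ whenever $\zeta(\tilde U)=0$.
So $U$ is the minimizer in \eqref{eq:drag}, and $\fd_i(U,\tilde U)=(V,\beta)\cdot\mathbf R_i\zeta$.

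On the fast scale, for $i\in I$, we get $\mathbf R_i\zeta=(0,-\del_{\theta_i}W)$, and the last component of $\zeta$ is $\dot\theta_i$.
On the slow scale, $h'/v=\del_sX_i^\eps$ and $(\theta_i^\eps)'/v=\eps\,\del_s\theta_i^\eps\rightharpoonup0$, so $\zeta=(R_{\theta_i}^\top\dot X_i,0)$.
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) The H\"older bound for $X^\eps$ gives $T_\eps\ge c_0\eps^{-2m-3}$.
The claim follows from the Arzel\`a--Ascoli theorem, Proposition~\ref{prop:window} with $t_\eps=0$, and uniqueness for \eqref{eq:fast}.

(b) Fix $s_1<s^*$, and let $K$ be a compact neighborhood of $X([0,s_1])$.
By the implicit function theorem, there are a closed ball $\mathbb B\subset K$ centered at $X^0$ and a smooth branch $\Theta\colon\mathbb B\to\mathbb T^I$ of nondegenerate local minima of $W$ in $\theta$, with $\Theta(X^0)=\theta^1$.
Put
\[
    \mathsf d(X,\theta)^2=\sum_{i\in I}\nu_i^{-1}|\theta_i-\Theta_i(X)|^2 .
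\]
There is $\mathsf d_0>0$ such that, for each frozen $X\in\mathbb B$, the fast flow strictly decreases $\mathsf d$ in the region $0<\mathsf d\le\mathsf d_0$.
Write $\mathsf d_\eps=\mathsf d(X^\eps,\theta^\eps)$.
By (a) and a diagonal argument, there are times $t_\eps=o(\eps^{-2m-3})$ with $X^\eps(t_\eps)\to X^0$ and $\mathsf d_\eps(t_\eps)\to0$.
If $I=\emptyset$, we take $t_\eps=0$ and $\mathsf d=0$.

We claim that $\mathsf d_\eps\to0$ uniformly from $t_\eps$ until $X^\eps$ leaves $\mathbb B$.
Otherwise, along a sequence, $\mathsf d_\eps$ reaches some level $\mathsf d_1\in(0,\mathsf d_0)$ at a first time $t_\eps'>t_\eps$.
By equicontinuity on the fast scale, $[t_\eps,t_\eps']$ contains an interval of fixed fast length that ends at $t_\eps'$.
By Proposition~\ref{prop:window}, a subsequence converges there to a solution of the fast flow with $\mathsf d\le\mathsf d_1$ throughout and $\mathsf d=\mathsf d_1$ at the final time.
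This contradicts the strict decrease.

By the H\"older bound, $X^\eps$ stays in $\mathbb B$ for a slow time $s_0>0$ that depends only on the radius of $\mathbb B$, on $K$ and on $M$.
On this interval, every subsequential limit of $(X^\eps,\theta^\eps)$ lies on the graph of $\Theta$.
By Proposition~\ref{prop:window}, it solves \eqref{eq:slow}, so it equals $(X,\theta)$.
The radius of $\mathbb B$ can be chosen uniformly along the compact curve $(X,\theta)([0,s_1])$.
Repeating the argument finitely many times proves (b).

(c) Let $K$ be a compact neighborhood of the projection of $\overline\cU$ to $\Omega_*^N$.
Suppose that $(X^\eps,\theta^\eps)$ reaches $\del\cU$ along a sequence $\eps\to0$.
At the first such time, Lemma~\ref{lem:apriori}, Proposition~\ref{prop:static}(a) and (iv) give $M\ge\min_{\del\cU}W$, a contradiction.
So, for small $\eps$, the solution is global and $d(z)$ is bounded away from zero.
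It converges by Theorem~\ref{thm:A}(b).
Now choose $t_\eps$ so large that $(X^\eps,\theta^\eps)$ stays within $\eps$ of its limit after $t_\eps$.
Proposition~\ref{prop:window} shows that every accumulation point of these limits is a constant solution on both scales.
Hence it is a critical point of $W$.

Finally, let $N=1$ and $\cP_1\ne0$.
Since $\psi_1^{\rm reg}$ is harmonic in $\Omega$ and equals $-\cP_1^{X,\theta}$ on $\del\Omega$, Green's formula gives
\[
    2W(X,\theta)=\int_\Omega|\nabla\psi_1^{\rm reg}|^2+\int_{\R^3\setminus\Omega}|\nabla\cP_1^{X,\theta}|^2 .
\]
If $r=\dist(X,\del\Omega)$ is small, then $\R^3\setminus\Omega$ contains a ball of radius $r$ whose center is at distance $2r$ from $X$.
By homogeneity and analyticity of $\cP_1$, we get $W\ge c_0r^{-2m-1}$.
So we may take $\cU=\{\dist(X,\del\Omega)>r\}\times\mathbb T^I$ with $r$ small.
\end{proof}

\section{Existence of stable profiles}\label{sec:profiles}

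\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Given $(w,B)$, we minimize
\[
    e(Q)=\int_\cF\Bigl(\frac12|\nabla Q|^2+f(Q)\Bigr)+\frac w2\int_{\del\cS}|Q-B|^2
\]
over $H^1_{\rm loc}(\overline\cF;\bS)$, with no condition at infinity.
We have $e(Q_\infty)<\infty$.
By local compactness and Fatou's lemma, there is a minimizer $Q_*$, and it is smooth by elliptic regularity.
Since $\nabla Q_*\in L^2$, it differs from a constant by an $L^6$-function, and this constant is a zero of $f$.
After rotating the body together with $B$ and $Q_*$, the constant is $Q_\infty$.
The variations $e^{\hat\alpha}\bullet Q_*$ leave the bulk energy unchanged and give the last condition in \eqref{eq:profile}.
So $Q_*$ is a profile.
Comparing with $e^{-\hat\alpha}\bullet(Q_*+q)$ for $q$ of bounded support, we find $\cB\ge0$ on $\R^3\times\cH$.

For $\eta>0$, set
\[
    w^\eta=(1+\eta)w,\qquad B^\eta=(B+\eta Q_*|_{\del\cS})/(1+\eta).
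\]
These data converge to $(w,B)$ as $\eta\to0$.
The map $Q_*$ is also a profile for them, with second variation
\[
    \cB^\eta(\alpha,q)=\cB(\alpha,q)+\eta w\int_{\del\cS}|q-[\hat\alpha,Q_*]|^2 .
\]
Suppose that $\cB^\eta(\alpha,q)=0$ with $\alpha\perp e_3$.
Then $(\alpha,q)$ minimizes $\cB$, so $\Delta q=f''(Q_*)q$ and $\del_nq+w(q-[\hat\alpha,B])=0$.
The function $[\hat\alpha,Q_*]$ solves the same problem and agrees with $q$ on $\del\cS$.
Their difference $\tilde q$ therefore has zero Cauchy data and satisfies $|\Delta\tilde q|\le C|\tilde q|$.
We extend it by zero into $\cS$ and conclude from the unique continuation principle that $\tilde q=0$.
Since $q\in L^6$, this forces $[\hat\alpha,Q_\infty]=0$.
Hence $\alpha=0$ and $q=0$.

So $\cB^\eta$ is positive on $(e_3^\perp\times\cH)\setminus\{0\}$.
By \eqref{eq:hessian}, \eqref{eq:far} and local compactness, it differs from the coercive form $|\alpha|^2+\int(|\nabla q|^2+Lq:q)$ by a weakly continuous form.
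It is therefore coercive on $e_3^\perp\times\cH$, which contains $\fa\times\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b) and (c)]
In case (b), let $m=2$ and $\lambda_0=s_*w\varrho^4/(3+w\varrho)$.
In case (c), let $m=1$, $\varrho=1$ and $\lambda_0=\kappa w/(2+w)$.
In both cases, $\kappa\le\varrho\le1$.
We write $r=|y|$ and $\varpi=r^{-1}(1+r)^{-2}$.

We work with continuous fields satisfying $p(Ry)=R\bullet p(y)$ for all $R\in\mathrm O(3)$ with $Re_3=e_3$, and in case (b) also for those with $Re_3=-e_3$.
The $\mathcal T$-part of such a field is pointwise a multiple of $\cP^{(m)}$.
We use the norm
\[
    \|p\|_\#=\sup\frac{|p_\perp|}{\kappa\varpi}+\sup\frac{|p_T|}{\lambda_0|\cP^{(m)}|},
\]
and we look for a decaying solution of
\begin{equation}\label{eq:ball}
    -\Delta p+Lp=-g(p)\quad(r>\varrho),\qquad-\del_rp+wp=w(B-Q_\infty)\quad(r=\varrho).
\end{equation}
The linear problem splits into scalar Robin problems along the eigenvectors of $L$.
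These have unique decaying solutions and obey the comparison principle.
The constants in the next three paragraphs depend only on $a$, $b$ and $c$.

First, let $p^0$ be the solution without $g$.
Then $p_T^0=\lambda_0\cP^{(m)}$.
In case (c), $p^0_\perp=0$.
In case (b), for an eigenvalue $\ell^2>0$ of $L$, the function $C\kappa e^{-\ell r}/r$ is a barrier.
Hence $\|p^0\|_\#\le C_0$.

Next, consider an equivariant source $F$ and homogeneous boundary conditions.
If $|F_\perp|\le r^{-2}(1+r)^{-2}$, then $|p_\perp|\le C\varpi$.
Indeed, the Yukawa potential of this majorant in $\R^3$ is at most $C\varpi$, and it is a barrier because it is positive and radially decreasing.
If $|F_T|\le\varpi|\cP^{(m)}|$, then $|p_T|\le2|\cP^{(m)}|$.
To see this, let $Y=y_1y_3^{m-1}r^{-2m-1}$ be the $(1,3)$-entry of $\cP^{(m)}$, and let $\phi=2-(1+r)^{-1}$.
In the region $\{y_1>0\}$ for $m=1$, or $\{y_1,y_3>0\}$ for $m=2$, we have
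\[
    -\Delta(\phi Y)=(-\phi''+2m\phi'/r)Y\ge\varpi Y,\qquad(-\del_r+w)(\phi Y)\ge0 .
\]
By symmetry, $p_{13}$ vanishes on the planes bounding this region.
So $|p_{13}|\le\phi Y$ there, and equivariance gives the claim.

If $\|p\|_\#\le2C_0$, then
\begin{equation}\label{eq:small}
    |p|\le C\kappa\,r^{-1}(1+r)^{-1}\le C,\qquad\text{and hence}\qquad|p|^2\le C\kappa\varpi .
\end{equation}
By \eqref{eq:structure}, $|g(p)_\perp|\le C\kappa^2r^{-2}(1+r)^{-2}$ and $|g(p)_T|\le C\kappa\lambda_0\varpi|\cP^{(m)}|$.
As $g$ is a polynomial, $g(p)-g(\tilde p)$ satisfies the same bounds with the additional factor $\|p-\tilde p\|_\#$.
For small $\kappa$, the contraction principle gives a solution to \eqref{eq:ball} with $\|p-p^0\|_\#\le C\kappa$.

This solution is smooth, and $\nabla p\in L^2$ by interior estimates.
For $Q_*=Q_\infty+p$, the skew-symmetric matrix $\int_{\del\cS}[Q_*,B]$ is invariant under all $R\in\mathrm O(3)$ fixing $e_3$, so it vanishes.
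Thus $Q_*$ is a profile of order $m$.
Its multipole is equivariant and therefore equals $\lambda\cP^{(m)}$, where $|\lambda-\lambda_0|\le C\kappa\lambda_0$.

It remains to prove stability.
In case (b), $\fa=\{0\}$, and $|f''(Q_*)-L|\le C\kappa r^{-2}$ by \eqref{eq:small}.
Hardy's inequality $\int_{r>\varrho}r^{-2}|q|^2\le4\int_{r>\varrho}|\nabla q|^2$ gives the claim for small $\kappa$.
In case (c), \eqref{eq:hessian} shows that $\cB$ differs by $O(\kappa)(|\alpha|^2+\|q\|_\cH^2)$ from
\[
    \int_\cF(|\nabla q|^2+Lq:q)+w\int_{\del\cS}|q-[\hat\alpha,Q_\infty]|^2 .
\]
This form is coercive on $e_3^\perp\times\cH$, by the trace inequality and the injectivity of $\alpha\mapsto[\hat\alpha,Q_\infty]$ on $e_3^\perp$.
\end{proof}

\end{document}
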